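\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\emptyset}{\varnothing}

\title[Conley-Morse-Forman theory by trimming]
{Conley-Morse-Forman theory on finite topological spaces by trimming regular multivectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B30; Secondary: 37E15, 57Q70.}
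\keywords{Combinatorial multivector field, finite topological space, Conley index, Morse equation.}

\begin{document}

\begin{abstract}
We give a short proof of the main results of Lipi\'nski, Kubica, Mrozek and Wanner on combinatorial multivector fields on finite topological spaces.
These are the independence of the Conley index of the index pair, its additivity, and the Morse equation with the Morse inequalities.
The proof rests on one observation: a locally closed union of multivectors can be reduced to its invariant part by deleting regular multivectors one at a time, each of them open or closed in what remains.
\end{abstract}

\maketitle

\section{Introduction}

Forman \cite{Fo98a,Fo98b} showed that Morse theory, and a part of Conley's theory of flows \cite{Co78}, can be developed for matchings of the cells of a complex.
Isolated invariant sets and their Conley indices were added to his framework in \cite{KMW,BKMW}.
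Mrozek \cite{Mr17} then replaced matched pairs by larger sets of cells, called multivectors.
The general form of the theory, in which a multivector is any non-empty locally closed subset of a finite $T_0$ space, is due to Lipi\'nski, Kubica, Mrozek and Wanner \cite{LKMW}.
It underlies later work on continuation, bifurcations and classical flows \cite{DLMS,DLS,TW}.

In \cite{LKMW}, two index pairs are compared through four auxiliary ones, and the comparison \cite[Theorem 5.16]{LKMW} is preceded by fourteen preparatory statements.
The Morse equation \cite[Theorem 7.9]{LKMW} also draws on a structure theory of limit sets, minimal sets and dual repellers, and its last step is referred to \cite{Mr17}.
For Lefschetz complexes and field coefficients, Mrozek and Wanner \cite{MW} show that the Morse sets and the remaining multivectors form an acyclic partition.
This leads to connection matrices, and so gives another route to the Morse inequalities in that setting.

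The aim of this paper is to obtain the index theorem and the Morse equation, in the generality of \cite{LKMW}, from a single induction.
Call a locally closed union of multivectors a \emph{block}.
A block which is not invariant contains a regular multivector that is a source or a sink in it.
Deleting this multivector changes neither the homology nor the invariant part of the block.
Hence every block has the homology of its invariant part.
For the block $P_1\setminus P_2$ of an index pair, this is the index theorem.
For the layers of a filtration by attractors, it gives the Morse equation.
We need no auxiliary index pairs, no acyclic ordering of the multivectors, and nothing about limit sets beyond their definition.
The only external result, apart from textbook homology theory, is McCord's theorem, which \cite{LKMW} uses as well.

The results and several ingredients are known.
Blocks appear as combinatorial isolating blocks in \cite{DLS}.
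The statement about their homology follows from the index theorem, see \cite{DLMS,DLS}; here it is proved first and the implication is reversed.
The closest earlier argument is \cite[Lemma 5.8]{LKMW}, which treats blocks with empty invariant part by ordering their multivectors linearly.
Pruning sources and sinks is a standard way of computing invariant parts, see \cite{Sz97,KMM}, and the removal of open or closed sets with zero homology underlies the reduction algorithms of \cite{MB}.
The passage from a filtration to a Morse equation is classical \cite{CZ,RZ}.
What we add is the use of pruning as a proof, in which the dynamical and the homological reduction are the same step.

The paper is arranged as follows.
Section~\ref{sec:main} summarizes the results and illustrates the method.
Section~\ref{sec:prelim} contains the topology we need.
The trimming theorem is proved in Section~\ref{sec:dyn}.
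It is applied to index pairs in Section~\ref{sec:index} and to Morse decompositions in Section~\ref{sec:morse}.

\section{Main results}\label{sec:main}

For a locally closed set $A$, let $h(A)$ be the homology of the pair $(\cl A,\cl A\setminus A)$, and let $p_A$ be its Poincar\'e polynomial.
Theorem~\ref{thm:trim} states that
\[
  h(B)\cong h(\Inv B)\qquad\text{for every block } B.
\]
From this we deduce that every index pair of an isolated invariant set $S$ has homology $h(S)$ (Theorem~\ref{thm:index}).
We also deduce that a Morse decomposition $M_1,\dots,M_n$ of an invariant space $X$ satisfies
\[
  \sum_{i=1}^n p_{M_i}(t)=p_X(t)+(1+t)\sum_{i=1}^n q_i(t),
\]
where the $q_i$ have non-negative coefficients and a non-zero $q_i$ forces a connecting solution (Theorem~\ref{thm:morse}).
Additivity and the Morse inequalities follow in Corollaries~\ref{cor:add} and~\ref{cor:ineq}.
These four statements are Theorems 5.16, 7.9, 5.19 and 7.10 of \cite{LKMW}, in the numbering of the preprint.

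For an example, let $X$ consist of the vertices $a,b,c$ and the edges $ab,bc$ of a path.
Take the critical multivectors $\{a\}$, $\{c\}$, $\{ab\}$ and the regular multivector $V=\{b,bc\}$.
The index pair $(X,\{a,c\})$ of $\{ab\}$ has the block $\{ab\}\cup V$, in which $V$ is closed.
The index pair $(X\setminus\{ab\},\emptyset)$ of $\{a,c\}$ has the block $\{a,c\}\cup V$, in which $V$ is open.
In both cases one deletion leaves the invariant set.
The filtration $\{a\}\subset\{a,c\}\subset X$ has the layers $\{a\}$, $\{c\}$ and $\{ab\}\cup V$, which trim to the three Morse sets.
The Morse equation reads $1+1+t=1+(1+t)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite topological spaces}

Throughout, $X$ is a finite $T_0$ space, partially ordered by $x\le y\Leftrightarrow x\in\cl y$.
Its closed sets are the down sets and its open sets are the upper sets.
The \emph{mouth} of $A\subset X$ is $\mo A:=\cl A\setminus A$.
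A set is \emph{locally closed} if it is a difference of two closed sets.
Equivalently, its mouth is closed.
Equivalently again, it is convex, that is, it contains $y$ whenever it contains $x$ and $z$ with $x\le y\le z$.
A set which is open or closed in a locally closed set is locally closed.

\subsection{Homology of finite topological spaces}

We write $H$ for singular homology with integer coefficients.
The \emph{order complex} $\cK(P)$ of $P\subset X$ has the non-empty chains of $P$ as its simplices.
McCord's theorem \cite{MC} provides weak homotopy equivalences $|\cK(P)|\to P$ which commute with inclusions of subspaces.
Weak equivalences induce isomorphisms in homology \cite[Proposition 4.21]{Ha}, so the five lemma gives
\begin{equation}\label{eq:mccord}
  H(P,Q)\cong H(\cK(P),\cK(Q))\qquad\text{for } Q\subset P\subset X .
\end{equation}

For a locally closed set $A$, let $\Lambda(A)$ be the simplicial chain complex of the pair $(\cK(\cl A),\cK(\mo A))$, and let $h(A)$ be its homology.
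Put
\[
  \beta_k(A):=\rank h_k(A),\qquad p_A(t):=\sum_{k\ge0}\beta_k(A)t^k .
\]
The next proposition is standard.
The use of top vertices in its proof is taken from \cite[Section 3.5]{LKMW}.

\begin{prop}\label{prop:hom}
Let $A\subset X$ be locally closed.
\begin{enumerate}[(i)]
\item If $Q\subset P$ are closed and $P\setminus Q=A$, then $H(P,Q)\cong h(A)$.
\item If $F$ is closed in $A$ and $U:=A\setminus F$, then there is an exact sequence
\[
  \cdots\to h_k(F)\to h_k(A)\to h_k(U)\xrightarrow{\ \delta_k\ }h_{k-1}(F)\to\cdots,
\]
and $p_F+p_U=p_A+(1+t)q$, where $q(t):=\sum_{k\ge0}(\rank\delta_{k+1})\,t^k$.
\item If in (ii) the set $U$ is also closed in $A$, then $h(A)\cong h(F)\oplus h(U)$ and $q=0$.
\end{enumerate}
\end{prop}

\begin{proof}
A chain lies in a closed set exactly when its top vertex does.
So the chain complex of $(\cK(P),\cK(Q))$ has as a basis the chains of $X$ with top vertex in $A$.
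Its boundary operator is the simplicial one, with the faces whose top vertex is outside $A$ left out.
This description depends only on $A$.
The complex is therefore $\Lambda(A)$, and \eqref{eq:mccord} gives (i).

Passing to a face can only lower the top vertex.
Hence $\Lambda(F)$ is a subcomplex of $\Lambda(A)$ with quotient $\Lambda(U)$, which gives the sequence in (ii).
By exactness,
\[
  \beta_k(A)=\bigl(\beta_k(F)-\rank\delta_{k+1}\bigr)+\bigl(\beta_k(U)-\rank\delta_k\bigr),
\]
and this is the polynomial identity because $\delta_0=0$.
In case (iii), $\Lambda(U)$ is a subcomplex too, so $\Lambda(A)=\Lambda(F)\oplus\Lambda(U)$.
\end{proof}

\section{Dynamics of combinatorial multivector fields}\label{sec:dyn}

All definitions from here on, except that of a block, are those of \cite{LKMW}.

\subsection{Essential solutions}

Fix a \emph{multivector field} $\cV$, that is, a partition of $X$ into non-empty locally closed sets, the \emph{multivectors}.
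A multivector $V$ is \emph{regular} if $H(\cl V,\mo V)=0$, that is, if $h(V)=0$.
Otherwise it is \emph{critical}.
Let $[x]$ be the multivector containing $x$, and put
\[
  \Pi(x):=[x]\cup\cl x .
\]
A union of multivectors is called \emph{$\cV$-compatible}.
For such a set $A$ we have $\Pi(A)=\cl A$.

A \emph{solution} is a sequence $\varphi$, indexed by an interval of $\ZZ$, such that $\varphi(t+1)\in\Pi(\varphi(t))$.
Finite solutions are \emph{paths}.
The \emph{left} and \emph{right tails} of a solution $\varphi:\ZZ\to X$ are the sets $\varphi((-\infty,t])$ and $\varphi([t,\infty))$.
Such a solution is \emph{essential} if none of its tails lies in a single regular multivector.
The \emph{invariant part} $\Inv A$ is the union of the images of the essential solutions in $A$, and $A$ is \emph{invariant} if $\Inv A=A$.

Being essential is a separate condition on each end of a solution.
So, by attaching halves of essential solutions to the endpoints of a path, we obtain the following.
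\begin{itemize}
\item[(E)] A path from an invariant set $S$ to an invariant set $S'$ extends to an essential solution with a left tail in $S$ and a right tail in $S'$.
\end{itemize}

\subsection{Isolated invariant sets}

An invariant set $S$ is \emph{isolated} if there is a closed set $N\supset\Pi(S)$ such that every path in $N$ with both endpoints in $S$ lies in $S$.
A \emph{block} is a locally closed, $\cV$-compatible set.

\begin{prop}\label{prop:block}
Every isolated invariant set $S$ is a block.
\end{prop}

\begin{proof}
Any path $x,y,z$ with $x,z\in S$ lies in $\Pi(S)\subset N$, so $y\in S$.
The paths $x,y,x$ with $y\in[x]$ show that $S$ is $\cV$-compatible.
The paths with $x\ge y\ge z$ show that it is convex.
\end{proof}

\subsection{Trimming a block}

\begin{lem}\label{lem:trim}
A block $B$ which is not invariant contains a regular multivector that is closed or open in $B$.
\end{lem}

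\begin{proof}
Suppose there is no such multivector, and let $x\in B$.
We grow a solution in $B$ from $x$ in both directions.
If the current endpoint $y$ lies in a critical multivector, we repeat $y$ forever in that direction.
Otherwise $V:=[y]$ is neither closed nor open in $B$.

At the right end, choose $u\in V$ and $v\in B\setminus V$ with $v\le u$, which is possible because $V$ is not closed in $B$, and continue $y,u,v$.
At the left end, choose $u\in V$ and $v\in B\setminus V$ with $v\ge u$, which is possible because $V$ is not open in $B$, and begin $v,u,y$.
In each direction the resulting solution either settles in a critical multivector or changes multivectors infinitely often.
It is therefore essential.
As $x$ was arbitrary, $B$ is invariant, a contradiction.
\end{proof}

\begin{thm}\label{thm:trim}
If $B$ is a block, then $\Inv B$ is a block and $h(B)\cong h(\Inv B)$.
\end{thm}

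\begin{proof}
We use induction on the size of $B$.
There is nothing to prove if $B$ is invariant.
Otherwise take $V$ from Lemma~\ref{lem:trim}.
Then $B':=B\setminus V$ is a smaller block, and one of $V$, $B'$ is closed in $B$.
Since $h(V)=0$, Proposition~\ref{prop:hom}(ii) gives $h(B)\cong h(B')$.

A solution in $B$ cannot leave a $\cV$-compatible set that is closed in $B$.
So a solution $\ZZ\to B$ which meets $V$ has a right tail in $V$ if $V$ is closed in $B$, and a left tail in $V$ if $B'$ is closed in $B$.
In neither case is it essential.
Thus $\Inv B=\Inv B'$, and the induction hypothesis for $B'$ completes the proof.
\end{proof}

\section{Index pairs and Conley index}\label{sec:index}

\begin{defn}
An \emph{index pair} for an isolated invariant set $S$ is a pair $(P_1,P_2)$ of closed sets with $P_2\subset P_1$ such that
\begin{enumerate}[label=(IP\arabic*)]
\item $\Pi(P_2)\cap P_1\subset P_2$,
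\item $\Pi(P_1\setminus P_2)\subset P_1$,
\item $\Inv(P_1\setminus P_2)=S$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:index}
Let $S$ be an isolated invariant set.
Then $(\cl S,\mo S)$ is an index pair for $S$, and every index pair for $S$ satisfies $H(P_1,P_2)\cong h(S)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:block}, $\mo S$ is closed and $S$ is $\cV$-compatible.
Hence $\Pi(\mo S)$ misses $S$ and $\Pi(S)=\cl S$.
These are (IP1) and (IP2) for $(\cl S,\mo S)$, and (IP3) is the invariance of $S$.

Now let $(P_1,P_2)$ be any index pair, and put $B:=P_1\setminus P_2$.
Let $x\in B$ and $y\in[x]$.
Then $y\in P_1$ by (IP2), and $y\notin P_2$ by (IP1), because $x\in\Pi(y)$.
So $B$ is a block.
Proposition~\ref{prop:hom}(i), Theorem~\ref{thm:trim} and (IP3) give
\[
  H(P_1,P_2)\cong h(B)\cong h(\Inv B)=h(S).\qedhere
\]
\end{proof}

The \emph{Conley index} $\Con(S):=H(P_1,P_2)$ is therefore well defined up to isomorphism, and its Poincar\'e polynomial is $p_S$.

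\begin{cor}\label{cor:add}
If $S,S',S''$ are isolated invariant sets with $S=S'\cup S''$ and $\cl S'\cap S''=S'\cap\cl S''=\emptyset$, then $\Con(S)\cong\Con(S')\oplus\Con(S'')$.
\end{cor}

\begin{proof}
The sets $S'$ and $S''$ are disjoint and closed in $S$, so Proposition~\ref{prop:hom}(iii) applies.
\end{proof}

\section{Morse decomposition, Morse equation, Morse inequalities}\label{sec:morse}

As in \cite[Section 7]{LKMW}, we now assume that $X$ is invariant.

\subsection{Morse decompositions}

The limit sets $\alpha(\varphi)$ and $\omega(\varphi)$ of a solution $\varphi:\ZZ\to X$ are the smallest blocks containing the intersection of its left tails and of its right tails, respectively.
Since $X$ is finite, these intersections are themselves tails.
So for a block $B$, the inclusion $\alpha(\varphi)\subset B$ says only that a left tail of $\varphi$ lies in $B$, and $\omega(\varphi)\subset B$ says the same of a right tail.
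We use limit sets only in this way.
The \emph{connection set} $C(B,B')$ is the union of the images of the essential solutions with $\alpha(\varphi)\subset B$ and $\omega(\varphi)\subset B'$.

For invariant sets $A,R\subset Y$, we call $A$ an \emph{attractor} in $Y$ if $\Pi(A)\cap Y=A$.
We call $R$ a \emph{repeller} in $Y$ if every $y\in Y$ with $\Pi(y)\cap R\ne\emptyset$ belongs to $R$.
They form an \emph{attractor-repeller pair} in $Y$ if moreover $R=\Inv(Y\setminus A)$ and $A=\Inv(Y\setminus R)$.

\begin{defn}\label{def:morse}
A \emph{Morse decomposition} of $X$ is a family of pairwise disjoint isolated invariant sets $M_r$, indexed by a finite poset $\PP$, with the following property.
Every essential solution $\varphi$ either lies in one $M_r$, or satisfies $\alpha(\varphi)\subset M_s$ and $\omega(\varphi)\subset M_r$ for some $s>r$.
\end{defn}

\begin{lem}\label{lem:path}
If a path runs from $M_s$ to $M_r$, then $s\ge r$.
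If $s=r$, then the path lies in $M_r$.
\end{lem}

\begin{proof}
By (E), the path extends to an essential solution with a left tail in $M_s$ and a right tail in $M_r$.
The Morse sets are disjoint blocks, so Definition~\ref{def:morse} leaves two possibilities: $s>r$, or $s=r$ and the solution lies in $M_r$.
\end{proof}

\subsection{Morse equation and Morse inequalities}

\begin{thm}\label{thm:morse}
Let $M_1,\dots,M_n$ be a Morse decomposition of $X$, indexed by $\{1,\dots,n\}$ with its natural order.
Put $A_0:=\emptyset$ and $A_i:=\bigcup_{r,s\le i}C(M_s,M_r)$.
Then $(A_{i-1},M_i)$ is an attractor-repeller pair in $A_i$, and
\[
  \sum_{i=1}^n p_{M_i}(t)=p_X(t)+(1+t)\sum_{i=1}^n q_i(t),
\]
where the polynomials $q_i$ have non-negative coefficients and $q_i\ne0$ implies $C(M_i,A_{i-1})\ne\emptyset$.
\end{thm}

\begin{proof}
\emph{The filtration.}
Each $A_i$ is a union of images of essential solutions, hence invariant, and $A_n=X$ because $X$ is invariant.
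We claim that
\begin{equation}\label{eq:reach}
  x\in A_i\quad\Longleftrightarrow\quad\text{some path runs from } M_1\cup\dots\cup M_i \text{ to } x .
\end{equation}
The forward implication is clear.
Conversely, by (E) with $S'=X$, a path from $M_s$ to $x$ extends to an essential solution with a left tail in $M_s$.
This solution has a right tail in some $M_r$ with $r\le s$, so $x\in A_i$ if $s\le i$.
By \eqref{eq:reach} we have $\Pi(A_i)=A_i$.
Thus $A_i$ is closed and $\cV$-compatible, and $D_i:=A_i\setminus A_{i-1}$ is a block.

By \eqref{eq:reach} and Lemma~\ref{lem:path}, $A_i$ contains $M_r$ for $r\le i$ and misses it for $r>i$.
So $D_i$ contains $M_i$ and meets no other Morse set.
An essential solution in $D_i$ therefore has tails in $M_i$ at both ends, and by Lemma~\ref{lem:path} it lies in $M_i$.
Hence $\Inv D_i=M_i$.

\emph{The equation.}
Theorem~\ref{thm:trim} gives $p_{D_i}=p_{M_i}$.
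Proposition~\ref{prop:hom}(ii), applied to $A_{i-1}\subset A_i$, then gives
\[
  p_{A_{i-1}}+p_{M_i}=p_{A_i}+(1+t)q_i,
\]
where $q_i$ has non-negative coefficients.
Summing over $i$ yields the Morse equation.

\emph{The connections.}
If $q_i\ne0$, then $D_i$ is not closed in $A_i$, by Proposition~\ref{prop:hom}(iii).
So there are $x\in D_i$ and $y\in A_{i-1}$ with $y\le x$.
By \eqref{eq:reach}, a path runs from $M_i$ to $x$, and it continues to $y$.
Now (E) shows that $y\in C(M_i,A_{i-1})$.

\emph{The attractor-repeller pair.}
We have seen that $A_{i-1}$ is an attractor in $A_i$ and that $\Inv(A_i\setminus A_{i-1})=M_i$.
If $y\in A_i$ and $\Pi(y)$ meets $M_i$, then $y$ lies on a path from some $M_s$ with $s\le i$ to $M_i$.
Lemma~\ref{lem:path} gives $y\in M_i$, so $M_i$ is a repeller in $A_i$.
Finally, an essential solution in $A_i\setminus M_i$ has a left tail in some $M_s$ with $s<i$, so it lies in $A_{i-1}$.
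Since $A_{i-1}$ is an invariant subset of $A_i\setminus M_i$, we get $\Inv(A_i\setminus M_i)=A_{i-1}$.
\end{proof}

\begin{cor}\label{cor:ineq}
Let $\{M_r\}_{r\in\PP}$ be a Morse decomposition of $X$, and put $m_k:=\sum_{r\in\PP}\beta_k(M_r)$.
Then for every $k\ge0$,
\[
  \sum_{j=0}^k(-1)^{k-j}m_j\ \ge\ \sum_{j=0}^k(-1)^{k-j}\beta_j(X)
  \qquad\text{and}\qquad m_k\ge\beta_k(X).
\]
\end{cor}

\begin{proof}
Extending the order of $\PP$ to a linear one preserves Definition~\ref{def:morse}, so Theorem~\ref{thm:morse} applies.
Write $\sum_i q_i(t)=\sum_k c_kt^k$ and put $c_{-1}:=0$.
Then $m_k-\beta_k(X)=c_k+c_{k-1}\ge0$, and the alternating sum of these differences up to degree $k$ equals $c_k\ge0$.
\end{proof}

\end{document}
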